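# The sharp energy scale and the continuum limit of the $S^2$-valued helical XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Ruf and Solombrino proved that chirality transitions of the frustrated $S^2$-valued spin chain have zero limit energy at the scale $\lambda\delta^{3/2}$ of planar transitions. We show that their true scale is $\lambda^2\delta$ and compute the Γ-limit at that scale. The result needs no constraint or penalisation, and holds in every dimension and throughout the helical phase. The limit is a Dirichlet energy for $SO(3)$-valued maps. We also compute the wall tension produced by a weak anisotropy, find the necessary and sufficient interchain coupling for their two-dimensional theorem, and determine the leading-order energy of a $\mathbb Z_2$ vortex.

## 1. Introduction

### 1.1 The model

The parameters $\lambda\to0$, $\delta\in(0,1)$ and $J,\mu>0$ depend on an index $n$, which we usually omit. Let $d\ge1$, $\Omega=(0,1)^d$ and $N=\lfloor1/\lambda\rfloor$. For $u:\{0,\dots,N\}^d\to S^2$ set
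$$
H_n(u)=\frac{\lambda^d}{2}\sum_j|u^{j+e_1}-2(1-\delta)u^j+u^{j-e_1}|^2+\frac{J\lambda^d}{2}\sum_{k=2}^d\sum_j|u^{j+e_k}-u^j|^2 .
$$
Sums run over all sites where the summand is defined. For $d=1$ this is the renormalised energy of the frustrated chain with $J_0/J_1=4(1-\delta)$. For $d=2$ it is that of the helical XY model.

Define $\theta\in(0,\pi/2)$ by $\cos\theta=1-\delta$, and put $s=\sin\theta$. The *chirality* is
$$z^j=\frac{u^j\times u^{j+e_1}}{s}.$$
We identify lattice functions with functions on $\Omega$ that are constant on the cells $\lambda(j+[0,1)^d)$. Values missing at $j_1=N$ are copied from $j_1=N-1$. As in [1], an energy is regarded as a functional of $z$ by minimising over all $u$ with that chirality.

An *anisotropy* is a continuous function $G:S^2\to[0,\infty)$ with finite nonempty zero set $Q$. It is extended $0$-homogeneously, with $G(0)=0$. Put
$$H_n^G(u)=H_n(u)+\mu\int_\Omega G(z)\,dx .$$
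The paper [1] imposes the boundary condition
$$u^{(0,j')}\cdot u^{(1,j')}=u^{(N-1,j')}\cdot u^{(N,j')}\quad\text{for every row }j'.\tag{P}$$

We keep all bonds in the closed cube, as in [3]. In [1] the chirality is normalised by $\sqrt{2\delta}$, which is asymptotic to $s$ as $\delta\to0$. The anisotropy there is a lattice sum. It differs from ours by $O(\mu\lambda)$, which is negligible at all scales used below.

### 1.2 Previous results

The following results assume $\delta\to0$ and $\lambda/\sqrt\delta\to0$. Theorem numbers refer to the arXiv version of [1].

For $S^1$-valued spins, Cicalese and Solombrino [2] showed that a chirality transition costs an energy of order $\lambda\delta^{3/2}$. Two-dimensional models with planar spins are studied in [4, 5].

For $S^2$-valued spins, Cicalese, Ruf and Solombrino [1] proved three results.

- **(A)** For $d=1$, the weak-$*$ Γ-limit of $H_n/(\lambda\delta^{3/2})$ is $0$ on $\{|z|\le1\}$ and $+\infty$ elsewhere (Theorem 3.8).
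- **(B)** Let $d=1$ and $Q=-Q$. If $\mu\ll\delta^2$, no interfacial energy appears at this scale. If $\mu=\delta^2$, then $H_n^G/(\sqrt2\lambda\delta^{3/2})$, subject to (P), Γ-converges in $L^1$. The limit is $\sum_{S_z}h_G(z^-,z^+)$ on $BV((0,1);Q)$ and $+\infty$ elsewhere. Here $S_z$ is the jump set and $h_G$ is defined by an optimal profile problem (Theorem 3.16, with $\mu$ normalised as in its proof and in Section 4 of [1]).
- **(C)** The case $\mu=\delta^2$ extends to $d=2$, with limits depending only on $x_1$, provided $J\ge c\sqrt\delta/\lambda$ (Theorem 4.2). This hypothesis forces $J\to\infty$.

Later work obtains nontrivial limits by constraining the spins. Kubin and Lamberti [6] use two circles. Cicalese, Reggiani and Solombrino [3] use a diverging number of great circles, again at scale $\lambda\delta^{3/2}$ and, for $d=2$, with $J\ge c\sqrt\delta/\lambda$. To my knowledge, (A) has remained the best Γ-convergence result for the unconstrained model.

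In physics, the $SO(3)$ order parameter of noncollinear magnets and its $\mathbb Z_2$ vortices are classical [7, 8]. A slowly varying orthonormal pair is a standard ansatz for helimagnets, also for walls at weak anisotropy [9]. Here we derive this description from an energy bound alone.

### 1.3 New results

Put
$$\varepsilon=\frac{\lambda}{s\cos\theta},\qquad \gamma_n=\frac J{s^2},\qquad F_n=\frac{2H_n}{\lambda^2s^2},$$
with the convention $\gamma_n=1$ if $d=1$. Except in Theorem 4, we assume
$$\varepsilon\to0,\qquad\gamma_n\to\gamma\in(0,\infty].\tag{1}$$
If $\delta\to0$, then $\varepsilon\to0$ is exactly the hypothesis of (A), and $F_n\sim H_n/(\lambda^2\delta)$. Any fixed $\delta\in(0,1)$ is also allowed.

Let
$$V=\{a+ib\in\mathbb C^3:\ a,b\in S^2,\ a\cdot b=0\}\cong SO(3),\qquad Z(a+ib)=a\times b .$$
The map $Z$ is defined on all of $\mathbb C^3$. Our order parameter is the *amplitude*
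$$\psi^j=\frac{ie^{ij_1\theta}}{s}\big(u^{j+e_1}-e^{i\theta}u^j\big).\tag{2}$$
We write $\psi_n,z_n$ for the amplitude and chirality of $u_n$. For $\xi=(\xi_1,\dots,\xi_d)$ with scalar or vector entries, let
$$|\xi|_\gamma^2=2|\xi_1|^2+\frac\gamma2\sum_{k\ge2}|\xi_k|^2,\qquad\text{where }\infty\cdot0=0 .$$
Define $\mathcal F(\psi)=\int_\Omega|\nabla\psi|_\gamma^2$ for $\psi\in H^1(\Omega;V)$, and $\mathcal F=+\infty$ otherwise.

**Theorem 1 (sharp scale and Γ-limit).**

(a) If $\sup_nF_n(u_n)<\infty$, then along a subsequence $\psi_n\to\psi\in H^1(\Omega;V)$ in $L^2$ and $z_n\to Z(\psi)$ in $L^1$.

(b) If $\psi_n\to\psi$ in $L^2$, then $\liminf F_n(u_n)\ge\mathcal F(\psi)$.

(c) If $\mathcal F(\psi)<\infty$, there are $u_n$ satisfying (P) with $\psi_n\to\psi$ in $L^2$ and $F_n(u_n)\to\mathcal F(\psi)$.

**Corollary 2.** As functionals of $z$, with or without (P), the $F_n$ Γ-converge in $L^1$ to $\mathcal E(z)=\inf\{\mathcal F(\psi):Z(\psi)=z\}$. Moreover:

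(a) For $d=1$, $\mathcal E(z)=2\int_0^1|z'|^2$ on $H^1((0,1);S^2)$. For $p,q\in S^2$,
$$\min\{H_n(u):z^0=p,\ z^{N-1}=q\}=\lambda^2s^2\big(\operatorname{dist}_{S^2}(p,q)^2+o(1)\big).$$

(b) For $d=1$ and $\delta\to0$, statement (A) holds with $\lambda\delta^{3/2}$ replaced by any $\sigma_n$ such that $\lambda^2\delta\ll\sigma_n\ll\delta^2$. As in [1], the functionals are restricted to a ball of $L^\infty$ of radius larger than $1$.

(c) For $d=2$ and $\gamma<\infty$, whenever $\mathcal E(z)$ is finite,
$$\mathcal E(z)=\int_\Omega|\nabla z|_\gamma^2+\sup_{\zeta\in C_c^\infty(\Omega)}\int_\Omega\Big(2\zeta\,z\cdot(\partial_1z\times\partial_2z)-\frac{(\partial_1\zeta)^2}{\gamma}-\frac{(\partial_2\zeta)^2}{4}\Big).$$

Thus, as $\delta\to0$, reversing the chirality of a chain costs $(2\pi^2+o(1))\lambda^2\delta$. The gradient term in the a priori bound [1, Proposition 3.2] accounts for only half of this. In two dimensions the chirality energy contains a nonlocal Coulomb term.

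For the anisotropic energy, put
$$\eta=\frac{\lambda s}{\sqrt{2\mu}},\qquad W_n=\frac{H_n^G}{\mu\eta}=\eta F_n+\frac1\eta\int_\Omega G(z).$$
Let $d_G(p,q)$ be the infimum of $\int\sqrt{G(c)}\,|c'|$ over curves $c$ in $S^2$ joining $p$ to $q$. It is positive for $p\ne q$ because $Q$ is finite.

**Theorem 3 (explicit wall tension).** Suppose $\varepsilon\ll\eta\ll1$. Chiralities with bounded $W_n$ are precompact in $L^1$. With or without (P), $W_n$ Γ-converges in $L^1$ to
$$\mathcal W(z)=2\int_{S_z}d_G(z^-,z^+)\,|\nu|_\gamma\,d\mathcal H^{d-1}$$
on $BV(\Omega;Q)$, and to $+\infty$ elsewhere. Here $\nu$ is the unit normal to $S_z$.

For $\delta\to0$ this covers $\lambda^2\delta\ll\mu\ll\delta^2$, where (B) detects no wall energy. The wall scale is $\mu\eta\sim\lambda\sqrt{\delta\mu}$.

**Theorem 4 (optimal coupling in (C)).** Let $d\ge2$, $\delta\to0$, $\lambda/\sqrt\delta\to0$, $\mu=\delta^2$ and $Q=-Q$, and impose (P). Consider the functional equal to $\int_{S_z}h_G(z^-,z^+)\,d\mathcal H^{d-1}$ when $z\in BV(\Omega;Q)$ depends only on $x_1$, and to $+\infty$ otherwise. It is the $L^1$ Γ-limit of $H_n^G/(\sqrt2\lambda\delta^{3/2})$ **if and only if** $J/\delta\to\infty$. In that case chiralities with bounded rescaled energy are precompact in $L^1$.

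In particular, every fixed $J>0$ suffices.

For a $V$-valued map $\Phi$, define the $S^2$-valued configuration
$$u_\Phi^j=\operatorname{Re}\big(e^{-ij_1\theta}\Phi(\lambda j)\big).$$

**Theorem 5 ($\mathbb Z_2$ vortices).** Let $d=2$, $\gamma<\infty$ and $\sup_n\delta<1$. Fix $0<h<1/4$, and let $g$ be a smooth $V$-valued map near $A=\{x\in\mathbb R^2:\operatorname{dist}(x,\partial\Omega)\le h\}$. Put
$$m_n=\min\{F_n(u):u^j=u_g^j\text{ whenever }\lambda j\in A\}.$$
If $g|_{\partial\Omega}$ is contractible, then $m_n$ is bounded. Otherwise
$$m_n=\big(2\pi\sqrt\gamma+o(1)\big)\log(1/\varepsilon).$$

### 1.4 Results used

Besides standard facts on Sobolev and BV functions, we use (B), only for Theorem 4, and the following three results.

**(D1)** If $\mathcal N$ is a compact connected manifold with $\pi_2(\mathcal N)=0$, then $C^\infty(\overline\Omega;\mathcal N)$ is dense in $H^1(\Omega;\mathcal N)$. See [10, 11]; the case $d=2$ is due to Schoen and Uhlenbeck. This applies to $V$.

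**(D2)** Every $z\in BV(\Omega;Q)$ is an $L^1$ limit of $Q$-valued functions with polyhedral jump sets, with convergence of the surface energies having continuous densities [12].

**(D3)** Let $D$ be a rectangle and $\mathcal N$ a compact connected submanifold of Euclidean space. Let $L$ be the least length of a noncontractible loop in $\mathcal N$, and let $g\in H^{1/2}(\partial D;\mathcal N)$ be noncontractible. Then, as $r\to0$,
$$\inf_{v|_{\partial D}=g}\int_D\Big(|\nabla v|^2+\frac{\operatorname{dist}^2(v,\mathcal N)}{r^2}\Big)\ge\Big(\frac{L^2}{2\pi}-o(1)\Big)\log\frac1r .$$
See [13].

## 2. Reduction to a Ginzburg–Landau functional

The three lemmas of this section hold at every energy level. Write
$$f^j=\frac{u^{j+e_1}-2\cos\theta\,u^j+u^{j-e_1}}{\lambda s},\qquad D_ku^j=\frac{u^{j+e_k}-u^j}\lambda,\qquad\|w\|^2=\lambda^d\sum_j|w^j|^2 .$$
Then
$$F_n(u)=\|f\|^2+\gamma_n\sum_{k\ge2}\|D_ku\|^2 .$$
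Note that $\lambda\le\lambda/s\le\varepsilon$. Throughout, $n$ is large.

The first lemma is variation of constants for the linear recurrence $f=0$, combined with the constraint $|u|=1$.

**Lemma 6.** We have $Z(\psi^j)=z^j$ and
$$\psi^j-\psi^{j-e_1}=i\lambda e^{ij_1\theta}f^j,\tag{3}$$
$$\int_\Omega\operatorname{dist}^2(\psi,V)\le C\varepsilon^2F_n(u).\tag{4}$$

*Proof.* With $v^j=(u^{j+e_1}-\cos\theta\,u^j)/s$ we have $\psi^j=e^{ij_1\theta}(u^j+iv^j)$. Both $Z$ and $V$ are invariant under multiplication by unit complex numbers. Hence $Z(\psi^j)=u^j\times v^j=z^j$. Identity (3) follows from (2) by subtraction.

Write $u^{j+e_1}=\cos\alpha\,u^j+\sin\alpha\,w$, where $\alpha\in[0,\pi]$ and $w\perp u^j$ is a unit vector. Since $\sin\frac{\alpha+\theta}2\ge\sin\frac\theta2\ge\frac s2$,
$$\operatorname{dist}(\psi^j,V)\le|v^j-w|=\frac{|e^{i\alpha}-e^{i\theta}|}{s}=\frac{|\cos\alpha-\cos\theta|}{s\sin\frac{\alpha+\theta}2}\le\frac{2|\cos\alpha-\cos\theta|}{s^2}.$$

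Put $y=u^{j+e_1}-2\cos\theta\,u^j$. Then $|y|\le3$ and $|y|^2-1=4\cos\theta\,(\cos\theta-\cos\alpha)$. For $j_1\ge1$,
$$\lambda s|f^j|=|y+u^{j-e_1}|\ge\big||y|-1\big|\ge\cos\theta\,|\cos\alpha-\cos\theta| .$$
Thus $\operatorname{dist}(\psi^j,V)\le2\varepsilon|f^j|$. For $j_1=0$, use $y=u^j-2\cos\theta\,u^{j+e_1}$ to get the same bound with $f^{j+e_1}$. Squaring and summing gives (4). ∎

As $\delta\to0$, the transverse differences of $\psi$ carry the large factor $1/s$. Averaging along the chains removes this factor and produces the optimal constants.

**Lemma 7.** Fix an open cube $U\Subset\Omega$ and $\kappa\in(0,1)$. For large $n$, every $u$ admits a Lipschitz map $\Psi:U\to\mathbb C^3$ such that
$$\int_U|\nabla\Psi|^2_{\gamma_n}\le(1+2\kappa)^2F_n(u),\qquad\int_U|\Psi-\psi|^2\le\frac{C\varepsilon^2}{\kappa^2}F_n(u).\tag{5}$$
The constant $C$ depends only on $d$ and $\inf_n\gamma_n$.

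*Proof.* Let $M=\lceil1/(\kappa s)\rceil$, so that $1/(Ms)\le\kappa$ and $M\lambda\le2\varepsilon/\kappa\to0$. For $j_1\le N-M$ set
$$\Psi^j=\frac1M\sum_{m=0}^{M-1}\psi^{j+me_1}.$$

We claim that, for *real* vectors $h_0,\dots,h_{M-1}$,
$$\Big|\frac1M\sum_me^{im\theta}h_m\Big|^2\le\frac{1+\kappa}2\cdot\frac1M\sum_m|h_m|^2 .\tag{6}$$
It suffices to treat scalars. For a suitable $\beta$, the modulus on the left equals $M^{-1}\sum_m\cos(\beta+m\theta)h_m$. Since $|\sum_me^{2im\theta}|\le1/s$, we have $M^{-1}\sum_m\cos^2(\beta+m\theta)\le(1+\kappa)/2$. The Cauchy–Schwarz inequality proves (6).

By (3),
$$D_1\Psi^j=\frac iM\sum_{m=1}^Me^{i(j_1+m)\theta}f^{j+me_1}.\tag{7}$$
Applying (6) and summing over $j$ gives $2\|D_1\Psi\|^2\le(1+\kappa)\|f\|^2$.

With $w^j=e^{ij_1\theta}u^j$, definition (2) reads $\psi^j=2w^j+is^{-1}e^{-i\theta}(w^{j+e_1}-w^j)$. The second term telescopes, so
$$\Psi^j=\frac2M\sum_{m=0}^{M-1}w^{j+me_1}+\frac{ie^{-i\theta}}{Ms}\big(w^{j+Me_1}-w^j\big).\tag{8}$$
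For $k\ge2$, apply $D_k$ to (8) and use (6) on the first term:
$$\|D_k\Psi\|\le\big(\sqrt{2(1+\kappa)}+2\kappa\big)\|D_ku\|\le\sqrt2\,(1+2\kappa)\|D_ku\| .$$

Let $\Psi$ be the multilinear interpolation of the values $\Psi^j$. On each cell, $\partial_k\Psi$ is a convex combination of the values of $D_k\Psi$ on the $2^{d-1}$ edges parallel to $e_k$. Each weight has mean $2^{1-d}$, and each edge belongs to at most $2^{d-1}$ cells. By convexity, $\int_U|\partial_k\Psi|^2\le\|D_k\Psi\|^2$. This proves the first estimate.

By (3), the lattice values satisfy $\|\Psi-\psi\|\le M\lambda\|f\|$. The multilinear and piecewise constant interpolations differ in $L^2(U)$ by at most $C\lambda\sum_k\|D_k\Psi\|\le C\lambda F_n(u)^{1/2}$. This proves the second estimate. ∎

**Lemma 8.** Suppose $\gamma<\infty$. Let $\rho:\mathbb R^d\to[\varepsilon,1]$ be $1$-Lipschitz. Let $\Phi\in C^2([-\lambda,1+\lambda]^d;V)$ satisfy $|\nabla\Phi|\le K/\rho$ and $|\nabla^2\Phi|\le K/\rho^2$. Then $u_\Phi$ and its amplitude $\psi$ satisfy
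$$F_n(u_\Phi)\le\int_\Omega|\nabla\Phi|^2_{\gamma_n}+C\varepsilon\int_\Omega\rho^{-3},\qquad|\psi-\Phi|\le\frac{C\varepsilon}{\rho},$$
where $C$ depends only on $K$, $d$ and $\sup_n\gamma_n$.

If $\Phi(\lambda j)=\Phi(\lambda(j+e_1))$, then $\psi^j=\Phi(\lambda j)$ and $u_\Phi^j\cdot u_\Phi^{j+e_1}=\cos\theta$.

*Proof.* Write $\Phi$ and $\Phi^\pm$ for the values at $\lambda j$ and $\lambda(j\pm e_1)$. Substitution gives
$$\psi^j-\Phi=\frac{ie^{ij_1\theta}}s\operatorname{Re}\big(e^{-i(j_1+1)\theta}(\Phi^+-\Phi)\big),$$
$$\lambda sf^j=\operatorname{Re}\Big(e^{-ij_1\theta}\big[\cos\theta\,(\Phi^+-2\Phi+\Phi^-)-is(\Phi^+-\Phi^-)\big]\Big).$$
The function $\rho$ changes by a bounded factor over distances $O(\lambda)$, so the first identity gives the assertions on $\psi$. If $\Phi^+=\Phi$, the two spins lie at angle $\theta$ on one great circle.

Taylor's formula gives
$$f^j=2\operatorname{Im}(e^{-ij_1\theta}\partial_1\Phi)+O(\varepsilon\rho^{-2}),\qquad D_ku_\Phi^j=\operatorname{Re}(e^{-ij_1\theta}\partial_k\Phi)+O(\varepsilon\rho^{-2})\quad(k\ge2).$$
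Therefore
$$|f^j|^2+\gamma_n\sum_{k\ge2}|D_ku_\Phi^j|^2=|\nabla\Phi|_{\gamma_n}^2+\operatorname{Re}(e^{-2ij_1\theta}B)+O(\varepsilon\rho^{-3}),\tag{9}$$
where, with the complex bilinear dot product,
$$B=-2\,\partial_1\Phi\cdot\partial_1\Phi+\frac{\gamma_n}2\sum_{k\ge2}\partial_k\Phi\cdot\partial_k\Phi .$$
Note that $|B|\le C\rho^{-2}$ and $|\nabla B|\le C\rho^{-3}$.

Multiply (9) by $\lambda^d$ and sum over all sites, using the formula for $u_\Phi$ at neighbours outside the cube. The result bounds $F_n(u_\Phi)$ from above. On any segment crossing the cube in a coordinate direction, $\sup\rho^{-2}\le C\int\rho^{-3}$, because $\rho\le1$ is $1$-Lipschitz. Hence the Riemann sum of $|\nabla\Phi|^2_{\gamma_n}$, including boundary cells, differs from the integral by at most $C\lambda\int_\Omega\rho^{-3}$.

Partial sums of $e^{-2ij_1\theta}$ are bounded by $1/s$. Summation by parts along each row therefore bounds the contribution of $B$ by $C(\lambda/s)\int_\Omega\rho^{-3}$. ∎

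To enforce (P) we use the map $\tau_h(x)=(t_h(x_1),\dots,t_h(x_d))$, for small $h>0$. Here $t_h:\mathbb R\to[h,1-h]$ is smooth and satisfies $|t_h'|+h|t_h''|\le C$. It equals $h$ on $(-\infty,h]$, the identity on $[2h,1-2h]$, and $1-h$ on $[1-h,\infty)$. By Lemma 8, $u_{\Phi\circ\tau_h}$ satisfies (P) whenever $h\ge2\lambda$.

## 3. Proofs of Theorem 1 and Corollary 2

### Theorem 1

*Parts (a) and (b).* We may assume that $F_n(u_n)$ is bounded. By (4), $\operatorname{dist}(\psi_n,V)\to0$ in $L^2(\Omega)$. In particular $|\psi_n|^2$ is equi-integrable.

Fix $U$ and $\kappa$. By Lemma 7, $\Psi_n$ is bounded in $H^1(U)$ and $\Psi_n-\psi_n\to0$ in $L^2(U)$. Rellich's theorem and a diagonal argument give a subsequence of $\psi_n$ converging in $L^2_{\rm loc}$. By equi-integrability it converges in $L^2(\Omega)$. The limit $\psi$ takes values in $V$. Since $Z$ is quadratic, $z_n\to Z(\psi)$ in $L^1$.

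For $0<\gamma'<\gamma$, weak lower semicontinuity and (5) give
$$\int_U|\nabla\psi|_{\gamma'}^2\le(1+2\kappa)^2\liminf F_n(u_n).$$
Letting $\kappa\downarrow0$, $U\uparrow\Omega$ and $\gamma'\uparrow\gamma$ proves (a) and (b).

*Part (c).* Let $\gamma<\infty$. If $\Phi\in C^\infty(\overline\Omega;V)$, then $\Phi\circ\tau_h\to\Phi$ in $H^1$ as $h\to0$. By (D1), the maps $\Phi\circ\tau_h$ are therefore dense in $H^1(\Omega;V)$. For each of them, Lemma 8 with $\rho=1$ supplies a recovery sequence satisfying (P). A diagonal argument concludes.

If $\gamma=\infty$, then $\psi$ depends only on $x_1$. Copy a one-dimensional recovery sequence to every row. ∎

### Corollary 2

The Γ-convergence follows directly from the three parts of Theorem 1. For $\psi=a+ib\in H^1(\Omega;V)$ and $z=a\times b$, put $A_k=\partial_ka\cdot b$. Expanding in the orthonormal frame $(a,b,z)$ gives
$$|\partial_k\psi|^2=|\partial_kz|^2+2A_k^2 .\tag{10}$$
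Replacing $\psi$ by $e^{i\alpha}\psi$ preserves $z$ and replaces $A_k$ by $A_k-\partial_k\alpha$.

*(a)* By (10), $\mathcal E(z)\ge2\int|z'|^2$. Conversely, given $z\in H^1((0,1);S^2)$, solve $a'=-(a\cdot z')z$ with a unit initial vector orthogonal to $z(0)$. Put $b=z\times a$. Then $a+ib\in H^1((0,1);V)$ has chirality $z$ and $A_1=0$, so equality holds. We call $a+ib$ a *horizontal lift* of $z$.

For the minimum problem, (3) gives $|\psi^j-\psi^k|^2\le\lambda|j-k|F_n$. Thus the convergence in Theorem 1(a) is uniform and preserves the end values of the chirality. Consequently $\liminf\min F_n\ge2\operatorname{dist}_{S^2}(p,q)^2$. For the upper bound, apply Lemma 8 to horizontal lifts of smooth curves from $p$ to $q$ that are constant near the endpoints and approximate a minimising geodesic in $H^1$.

*(b)* If $H_n(u_n)\le C\sigma_n$, then $\varepsilon^2F_n(u_n)\le C\sigma_n/\delta^2\to0$. By (4), $\operatorname{dist}(z_n,S^2)\to0$ in $L^1$, so every weak-$*$ limit satisfies $|z|\le1$.

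If $z$ is smooth and $S^2$-valued, apply Lemma 8 to a lift of $z\circ\tau_h$. This gives $z_n\to z\circ\tau_h$ uniformly, with $H_n=O(\lambda^2\delta)=o(\sigma_n)$. Such maps are weak-$*$ dense in $\{|z|\le1\}$, and the topology is metrisable on the ball. A diagonal argument concludes.

*(c)* Fix one lift $\psi$ of $z$. An $H^1$ map from a square to $S^1$ has an $H^1$ phase, so all lifts have the form $e^{i\alpha}\psi$ with $\alpha\in H^1(\Omega)$. By (10),
$$\mathcal E(z)=\int_\Omega|\nabla z|_\gamma^2+\min_\alpha\int_\Omega\big(4(A_1-\partial_1\alpha)^2+\gamma(A_2-\partial_2\alpha)^2\big).$$
In this weighted $L^2$ space, the orthogonal complement of the gradients is the closure of the fields $X=(-\partial_2\zeta/4,\ \partial_1\zeta/\gamma)$, $\zeta\in C_c^\infty(\Omega)$. The minimum is therefore the supremum of $2\langle (A_1,A_2),X\rangle-\langle X,X\rangle$. The stated formula follows from the distributional identity
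$$\partial_1A_2-\partial_2A_1=\partial_2a\cdot\partial_1b-\partial_1a\cdot\partial_2b=-z\cdot(\partial_1z\times\partial_2z).\qquad∎$$

## 4. Domain walls

### 4.1 Compactness and lower bound

We combine Lemma 7 with the geodesic distance functions of the vectorial Modica–Mortola theory [14].

**Proposition 9.** Assume (1), $\eta\to0$, $\sup\varepsilon/\eta<\infty$ and $\sup W_n(u_n)<\infty$. Then a subsequence of $z_n$ converges in $L^1$ to some $z\in BV(\Omega;Q)$ with $\mathcal W(z)<\infty$. If $\varepsilon/\eta\to0$, then $\mathcal W(z)\le\liminf W_n(u_n)$ along that subsequence.

*Proof.* We have $\varepsilon^2F_n(u_n)\le C\varepsilon^2/\eta\to0$ and $\int G(z_n)\le C\eta\to0$. By (4), $\operatorname{dist}(z_n,S^2)\to0$ in $L^1$, and hence also $\operatorname{dist}(z_n,Q)\to0$ in $L^1$. Let $\hat z_n$ be a nearest point of $Q$ to $z_n$.

*Step 1: test functions.* Fix $\kappa\in(0,1)$ with $2\kappa<d_G(p,q)$ for all distinct $p,q\in Q$. Choose a $1$-Lipschitz function $T:\mathbb R\to\mathbb R$ with $|T(r)-r|\le\kappa$ that is constant near each of the finitely many numbers $d_G(p,q)$, $p,q\in Q$.

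Near $V$, put $\widehat Z=Z/|Z|$. At $a+ib\in V$, differentiating $\widehat Z\cdot a=\widehat Z\cdot b=0$ gives
$$|d\widehat Z(\dot a+i\dot b)|^2=(\widehat Z\cdot\dot a)^2+(\widehat Z\cdot\dot b)^2 .$$
Thus $\|d\widehat Z\|\le1+\kappa$ near $V$. For $q\in Q$, let $\phi_q:\mathbb C^3\to\mathbb R$ be a bounded Lipschitz function equal to $T(d_G(q,\widehat Z(\cdot)))$ near $V$.

There is $r_0>0$ such that its pointwise Lipschitz constant satisfies
$$\operatorname{lip}\phi_q(w')\le(1+2\kappa)\sqrt{G(Z(w))}\quad\text{if }\operatorname{dist}(w,V)+|w'-w|<r_0 .\tag{11}$$
Indeed, the left side vanishes when $\widehat Z(w')$ lies in a fixed neighbourhood of $Q$. Otherwise it is at most $(1+\kappa)G(\widehat Z(w'))^{1/2}$, and $G(\widehat Z(w'))$ is bounded away from zero. Uniform continuity of $G$ then gives (11).

*Step 2: the BV estimate.* Take $\Psi_n$ from Lemma 7 and put $v_n=(\phi_q(\Psi_n))_{q\in Q}$. Let $E_n\subset U$ be the set where $\operatorname{dist}(\psi_n,V)+|\Psi_n-\psi_n|\ge r_0$. By (4) and (5), $|E_n|\le C_\kappa\varepsilon^2F_n$. Hence
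$$\int_{E_n}|\nabla\Psi_n|_{\gamma_n}\le C_\kappa\varepsilon F_n\le C_\kappa\frac\varepsilon\eta .$$
Outside $E_n$ we use (11) and Cauchy–Schwarz. This gives
$$
\begin{aligned}
2\int_U\max_q|\nabla v_{n,q}|_{\gamma_n}&\le2(1+2\kappa)^2\Big(F_n\int_\Omega G(z_n)\Big)^{1/2}+C_\kappa\frac\varepsilon\eta\\
&\le(1+2\kappa)^2W_n(u_n)+C_\kappa\frac\varepsilon\eta ,
\end{aligned}\tag{12}
$$
with $C_\kappa$ independent of $U$.

*Step 3: passage to the limit.* Put $\iota(p)=(T(d_G(q,p)))_{q\in Q}$. For $p,p'\in Q$,
$$\max_q|\iota_q(p)-\iota_q(p')|\ge d_G(p,p')-2\kappa,$$
so $\iota$ is injective on $Q$. Moreover $v_n-\iota(\hat z_n)$ is bounded and tends to zero in measure on $U$. By (12), BV compactness and a diagonal argument in $U$, a subsequence of $z_n$ converges in $L^1(\Omega)$ to some $z\in BV(\Omega;Q)$.

For $0<\gamma'<\gamma$, the map $(\xi_q)_q\mapsto\max_q|\xi_q|_{\gamma'}$ is a norm. Lower semicontinuity of the associated total variation gives
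$$2\int_{S_z}\big(d_G(z^-,z^+)-2\kappa\big)|\nu|_{\gamma'}\,d\mathcal H^{d-1}\le(1+2\kappa)^2\liminf W_n(u_n)+C_\kappa\limsup\frac\varepsilon\eta .$$
Letting $\gamma'\uparrow\gamma$ shows that $\mathcal W(z)<\infty$. If $\varepsilon/\eta\to0$, let $\kappa\downarrow0$. ∎

### 4.2 Proof of Theorem 3

Only the upper bound remains. The case $\gamma=\infty$ reduces to $d=1$ by copying rows, so assume $\gamma<\infty$.

By (D2) we may assume that $z$ is constant on each cell into which finitely many hyperplanes cut $\Omega$. Up to a null set, $S_z$ is then a finite disjoint union of relatively open facets $P_l$. Let $\nu_l$ be the normal of $P_l$, $r_l$ the signed distance to its hyperplane, and $q_l^\pm$ the two traces. Put $\beta_l=|\nu_l|_\gamma$ and fix $\kappa>0$.

*Step 1: profiles in $S^2$.* There are smooth curves $c_l:\mathbb R\to S^2$, equal to $q_l^\pm$ near $\pm\infty$, with
$$\int_{\mathbb R}\big(\beta_l^2|c_l'|^2+G(c_l)\big)\le2\beta_l\,d_G(q_l^-,q_l^+)+\kappa .$$
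To obtain one, traverse an almost minimising regular curve at speed $\beta_l^{-1}\sqrt{G+\kappa'}$ with $\kappa'>0$ small, extend it by constants, and smooth it.

*Step 2: profiles in $V$.* These finitely many curves and the set $Q$ miss some point $p_0\in S^2$. Let $y:S^2\setminus\{p_0\}\to\mathbb R^2$ be stereographic projection. Choose a smooth $\sigma:\mathbb R^2\to V$ with $Z\circ\sigma=y^{-1}$, that is, a positively oriented orthonormal tangent frame on the punctured sphere. Define
$$\Sigma:\mathbb R^2\times\mathbb R\to V,\qquad\Sigma(\xi,\alpha)=e^{i\alpha}\sigma(\xi).$$

Lift $c_l$ horizontally, starting with phase $\alpha=0$. By (10) this does not change the energy. After $c_l$ has become constant, return the phase to $0$ over an interval so long that the additional energy is at most $\kappa$.

We obtain $R\ge1$ and smooth maps $Y_l:\mathbb R\to\mathbb R^3$ with $Y_l(r)=(y(q_l^\pm),0)$ for $\pm r\ge R$, and
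$$\int_{\mathbb R}\Big(\beta_l^2|(\Sigma\circ Y_l)'|^2+G(Z\circ\Sigma\circ Y_l)\Big)\le2\beta_l\,d_G(q_l^-,q_l^+)+2\kappa .\tag{13}$$

*Step 3: gluing.* In the linear space $\mathbb R^3$ we can mollify and then correct the profile on each facet, in the spirit of [15]. Let $Y=(y(z),0)$, and let $\varphi_\eta$ be a standard mollifier supported in $B_\eta$.

Choose compact sets $P_l'\subset P_l$ and cutoffs $\chi_l\in C_c^\infty(\Omega;[0,1])$ with disjoint supports. We require that $\chi_l=1$ near $P_l'$, and that its support lie in the union of $P_l$ and the two adjacent cells. For small $\eta$, on this support $\varphi_\eta*Y=\overline Y_l(r_l/\eta)$, where $\overline Y_l$ is a fixed profile that agrees with $Y_l$ outside $[-R,R]$. Set
$$\Phi_n=\Sigma\circ\Big(\varphi_\eta*Y+\sum_l\chi_l\,(Y_l-\overline Y_l)(r_l/\eta)\Big)\circ\tau_\eta .$$

There are constants $K,R'$, independent of the sets $P_l'$ and of the cutoffs, such that for large $n$:

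- $|\nabla\Phi_n|\le K/\eta$ and $|\nabla^2\Phi_n|\le K/\eta^2$;
- in $[-\lambda,1+\lambda]^d$, outside the $R'\eta$-neighbourhood $O_n$ of $\bigcup_lP_l$, the map $\Phi_n$ is locally constant, and $Z(\Phi_n)=z$ on $\Omega\setminus O_n$;
- $\Phi_n=\Sigma(Y_l(r_l/\eta))$ on the prism $P_l'+(-R'\eta,R'\eta)\nu_l$.

The part of $O_n$ outside the prisms has measure at most $2R'\eta\sum_l\mathcal H^{d-1}(P_l\setminus P_l')+O(\eta^2)$. By (13),
$$
\begin{aligned}
\limsup_n\int_\Omega\Big(\eta|\nabla\Phi_n|_{\gamma_n}^2+\frac{G(Z(\Phi_n))}\eta\Big)\le{}&\mathcal W(z)+2\kappa\,\mathcal H^{d-1}(S_z)\\
&+C\sum_l\mathcal H^{d-1}(P_l\setminus P_l'),
\end{aligned}\tag{14}
$$
with $C$ independent of the sets $P_l'$.

*Step 4: sampling.* Let $u_n=u_{\Phi_n}$, which satisfies (P). Apply Lemma 8 with $\rho=\min\{1,\ \eta+\operatorname{dist}(\cdot,\bigcup_lP_l)\}$. Since $\int_\Omega\rho^{-3}\le C\eta^{-2}$, the error in $\eta F_n$ is $O(\varepsilon/\eta)=o(1)$.

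Also $z_n-Z(\Phi_n)\to0$ uniformly, and this difference vanishes outside a set of measure $O(\eta)$. Hence $z_n\to z$ in $L^1$ and
$$\frac1\eta\int_\Omega|G(z_n)-G(Z(\Phi_n))|\to0 .$$
So $\limsup W_n(u_n)$ is bounded by the right side of (14). Let $P_l'\uparrow P_l$ and then $\kappa\downarrow0$. ∎

### 4.3 Proof of Theorem 4

Here $\eta/\varepsilon\to\sqrt2$, $\mu\eta\sim\lambda\delta^{3/2}$ and $\gamma_n\sim J/(2\delta)$.

*Sufficiency.* Let $J/\delta\to\infty$. Proposition 9 with $\gamma=\infty$ gives compactness. It also shows that every limit $z$ of a sequence with bounded energy has $\nu=\pm e_1$ almost everywhere on $S_z$. Hence $z$ depends only on $x_1$.

For the lower bound, pass to a subsequence that realises the lower limit and converges in $L^1(0,1)$ on almost every line parallel to $e_1$. Discard the transverse interactions, apply (B) on each line, and use Fatou's lemma. For the upper bound, copy a recovery sequence from (B) to every row.

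*Necessity.* Suppose $\gamma_n$ is bounded along a subsequence. Pick $q\in Q$ and a smooth map $\Phi_0:\mathbb R\to V$ that is constant with chirality $\pm q$ near $\pm\infty$. Let
$$\Phi_n(x)=\Phi_0\big((x_2-\tfrac12)/\varepsilon\big),\qquad u_n=u_{\Phi_n}.$$
Every row is an exact helix, so $f=0$ and (P) holds. Both $D_2u_n$ and $G(z_n)$ vanish outside a slab of width $O(\varepsilon)$, and $|D_2u_n|\le C/\varepsilon$. Thus
$$W_n(u_n)\le C\Big(\gamma_n\frac\eta\varepsilon+\frac\varepsilon\eta\Big),$$
which is bounded along the subsequence. But $z_n\to\operatorname{sign}(x_2-\frac12)\,q$, where the proposed limit is infinite. The lower bound inequality therefore fails. ∎

## 5. Proof of Theorem 5

If $g|_{\partial\Omega}$ is contractible, extend $g|_A$ smoothly to $\Omega$ and apply Lemma 8 with $\rho=1$. Assume from now on that it is not contractible.

Let $x^0$ be the centre of $\Omega$, and put
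$$\xi=\Big(\frac{x_1-x_1^0}{\sqrt2},\ \sqrt{\frac2\gamma}\,(x_2-x_2^0)\Big).$$
Then
$$|\nabla v|_\gamma^2\,dx=\sqrt\gamma\,|\nabla_\xi v|^2\,d\xi .\tag{15}$$

The shortest noncontractible loop in $V$ has length $2\pi$. Indeed, a frame with angular velocity $\omega$ has squared speed $|\omega\times a|^2+|\omega\times b|^2\ge|\omega|^2$. A noncontractible loop lifts to a path of speed $|\omega|/2$ between antipodal unit quaternions, so its length is at least $2\pi$. The full rotation $t\mapsto(1,i\cos t,i\sin t)$ attains this value.

*Lower bound.* Let $u$ be admissible, and apply Lemma 7 on $U=(h/4,1-h/4)^2$. Choose $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ on $[h/2,1-h/2]^2$, and set $v=\zeta\Psi+(1-\zeta)g$.

On $U\setminus[h/2,1-h/2]^2$, the averages defining $\Psi$ involve only prescribed spins when $n$ is large. The pointwise estimates in the proof of Lemma 8, together with (7) and (8), give $|\nabla\Psi|\le C$ and $|\Psi-g|\le C\varepsilon/\kappa$ there. Hence (4) and (5) imply
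$$\int_\Omega\Big(|\nabla v|_{\gamma_n}^2+\frac{\kappa^4}{\varepsilon^2}\operatorname{dist}^2(v,V)\Big)\le(1+C\kappa)F_n(u)+C_\kappa .$$
By (15) and (D3) with $r=\varepsilon/\kappa^2$, the left side is at least $(2\pi\sqrt\gamma-o(1))\log(1/\varepsilon)$. Divide by $\log(1/\varepsilon)$, let $n\to\infty$, and then let $\kappa\downarrow0$.

*Upper bound.* Since $\pi_1(V)=\mathbb Z_2$, the map $g|_A$ has a smooth extension $\Phi$ to $(\Omega\cup A)\setminus\{x^0\}$ that equals $(1,i\xi/|\xi|)$ near $x^0$. There $u_\Phi$ is the restriction to the lattice of
$$\Big(\cos t,\ \sin t\,\frac{\xi}{|\xi|}\Big),\qquad t=\frac{\theta x_1}{\lambda}-2\pi m,$$
for any integer $m$. Since $\sup\delta<1$, we have $\theta/\lambda\le C/\varepsilon$. We can therefore choose $m$ so that $|t|\le C$ on $B_{4\varepsilon}(x^0)$.

Define $u$ by replacing $t$ with $\chi((x-x^0)/\varepsilon)\,t$, where $\chi$ is smooth, vanishes on $B_1$, and equals $1$ outside $B_2$. The resulting $S^2$-valued map is smooth on $B_{4\varepsilon}(x^0)$, with first and second derivatives bounded by $C/\varepsilon$ and $C/\varepsilon^2$. On $B_{3\varepsilon}(x^0)$ we thus have
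$$|D_2u|\le\frac C\varepsilon,\qquad|f|\le\frac{C\lambda^2\varepsilon^{-2}+2\delta}{\lambda s}\le\frac C\varepsilon ,$$
where we used $\delta\le s^2$. These sites contribute $O(1)$ to $F_n$.

At the remaining sites, sum (9) with $\rho=\max\{|x-x^0|,\varepsilon\}$, as in Lemma 8. The errors are bounded by $C\varepsilon\int_\Omega\rho^{-3}=O(1)$. Each of the $O(\varepsilon/\lambda)$ rows that meet the core gives two additional boundary terms in the summation by parts, each of size $O(\lambda^2s^{-1}\varepsilon^{-2})$. Their total is again $O(1)$.

Since $|\nabla_\xi\Phi|=1/|\xi|$ near $x^0$, identity (15) gives
$$F_n(u)\le\int_{\Omega\setminus B_\varepsilon(x^0)}|\nabla\Phi|_{\gamma_n}^2+C=\big(2\pi\sqrt\gamma+o(1)\big)\log\frac1\varepsilon .\qquad∎$$

**A case left open.** When both $\mu\asymp\delta^2$ and $J\asymp\delta$, Proposition 9 gives compactness and Section 4.3 shows that walls parallel to the chains have finite energy. We do not identify the wall tension in this regime.
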